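\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newenvironment{proof}{\noindent\textit{Proof.}}
{\hfill\rule{4pt}{4pt}\par\medskip}
\DeclareMathOperator{\Index}{index}

\title{Lazard sets, superdips and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Perrin and Reutenauer have shown that the comma-free codes of Eastman
consist of the words of odd length of one Lazard set. We give a short
proof of this theorem. Both constructions factorize every word, in a
unique way, into a word of even length followed by a nonincreasing
sequence of words of odd length, and a given order admits only one
factorization of this kind.
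\end{abstract}
\tableofcontents

\section{Introduction}
A set of words of length $m$ is a comma-free code if none of its words
occurs inside a product of two of them, except as a prefix or a suffix.
Golomb, Gordon and Welch~\cite{GGW} conjectured that, for $m$ odd, such
a code can meet every conjugacy class of primitive words of length $m$.
Two constructions confirm this. The first is due to
Eastman~\cite{Eastman}, and Knuth~\cite{Knuth} has recast it in terms of
dips and superdips. The second, due to Scholtz~\cite{Scholtz}, is an
elimination process and belongs to the theory of Hall and Lazard sets
(see~\cite{Viennot,Reutenauer,BPR}).

Perrin and Reutenauer~\cite{PR} discovered that elimination also produces
Eastman's codes. They defined an order on words and proved that, for
every odd $m$, the words of length $m$ in the associated Lazard set are
those selected by Eastman. Their proof, the only one we know of, follows
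the elimination step by step and compares the Hall tree of each word with
its decomposition into dips. The two do not always agree, and a case
analysis is needed to obtain one inclusion. The other inclusion is derived
from the comma-free property, which they establish by a study of
synchronization and overlaps, and from Sch\"utzenberger's theorem relating
factorizations to conjugacy classes.

We give here a shorter proof of their result (Theorem~\ref{theoremMain}).
It obtains both inclusions at once and uses neither trees, nor conjugacy,
nor the comma-free property. The starting point is a familiar remark: the
Lyndon words can be recovered from the unique factorization theorem, as
the nonempty words which are not nonincreasing products of shorter Lyndon
words. This recursion is also behind Grinberg's Nyldon words
(see~\cite{CPS,Garg}). It does not apply directly here, because Eastman's
construction does not provide the Lazard words of even length. Our
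observation is that these words are not needed. One may keep all the
factors of even length together in a single block, and the recursion
still works, because parity tells this block from the other factors.

The order is that of~\cite{PR}. We also borrow from that paper the left
to right scan of Lemma~\ref{lemmaScan} and the
inclusion~\eqref{eqAbsorb}. Everything we use is proved below.

The plan is the following. Section~\ref{sectionLazard} contains the
classical facts on Lazard sets and the uniqueness lemma.
In Section~\ref{sectionDips}, we draw a factorization of all words from
Eastman's construction. The theorem is proved in
Section~\ref{sectionMain}. In Section~\ref{sectionIndex}, we check that
our wording of the definition of the order agrees with that of~\cite{PR}.

\section{Lazard sets and parity factorizations}\label{sectionLazard}
Throughout, $A$ is a finite totally ordered alphabet with at least two
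letters. A word is called \emph{odd} or \emph{even} according to its
length. The symbol $<$ denotes the \emph{radix order}, which compares words
first by length and then lexicographically. A \emph{code} is a subset of
$A^+$ which generates a submonoid freely. A product $L_1\cdots L_r$ of
sets of words is \emph{unambiguous} if each of its elements is equal to
$w_1\cdots w_r$ for only one choice of the words $w_i\in L_i$.

\subsection{Lazard sets}
Let $\prec$ be a total order on $A^+$. Given $Z\subset A^+$ and $n\ge1$,
list the words of $Z$ of length at most $n$ as $z_1\prec\cdots\prec z_k$
and put
\begin{displaymath}
Z_1=A,\qquad Z_{i+1}=z_i^*(Z_i\setminus z_i)\quad(1\le i\le k).
\end{displaymath}
One says that $Z$ is a \emph{Lazard set} for $\prec$ if, for every $n$,
each $z_i$ belongs to $Z_i$ and $Z_{k+1}$ has no word of length at most
$n$. The next statement is classical
(see~\cite[Section 8.1]{BPR} and~\cite[Section 2]{PR}).

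\begin{proposition}\label{propositionLazard}
\begin{enumerate}
\item[\rm(i)] If $Z$ is a Lazard set, every word is in exactly one way a
nonincreasing product of words of $Z$.
\item[\rm(ii)] If $x\prec y$ implies $x\prec xy$ for all $x,y\in A^+$,
there is exactly one Lazard set for $\prec$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that $Z_i$ is a code. Cutting a product of words of $Z_i$
after each factor other than $z_i$ shows that $Z_{i+1}$ is a code and that
$Z_i^*=Z_{i+1}^*z_i^*$ unambiguously. Hence
$A^*=Z_{k+1}^*z_k^*\cdots z_1^*$ unambiguously. For a word of length at
most $n$, the factor in $Z_{k+1}^*$ is empty.

(ii) A word stays in the sets $Z_i$ until it is eliminated, so $z_i$ has
to be the least word of length at most $n$ in $Z_i$. Make this choice. If
$z_i\prec y$, then $z_i\prec z_i^py$ for all $p\ge0$. Thus the $z_i$
increase strictly, and the process stops since $A$ is finite. Eliminating
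a word of length $n+1$ does not affect the shorter words, so the sequence
for $n$ is the sequence for $n+1$ with its words of length $n+1$ removed.
The union of these sequences is the required set.
\end{proof}

\subsection{Parity factorizations}
Let $M$ be a set of even words and let $X$ be a set of odd words. We call
$(M,X)$ a \emph{parity factorization} for the order $\prec$ if every
$w\in A^*$ has exactly one expression
\begin{equation}\label{eqParity}
w=e\,x_1\cdots x_k,\qquad e\in M,\quad k\ge0,\quad x_i\in X,\quad
x_1\succeq\cdots\succeq x_k.
\end{equation}

\begin{lemma}\label{lemmaUnique}
A total order on $A^+$ has at most one parity factorization.
\end{lemma}
\begin{proof}
Let $(M,X)$ be one. The empty word $\varepsilon$ is in $M$. A nonempty
word $w$ is in $M\cup X$ if and only if $w$ itself is one of the factors
of its unique expression, that is, if and only if $w$ has no
expression~\eqref{eqParity} whose factors are all shorter than $w$. This
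condition involves only the words of $M$ and $X$ shorter than $w$. When it
holds, the parity of $w$ decides between $M$ and $X$. Both sets are
therefore determined, by induction on the length.
\end{proof}

\section{Dips and superdips}\label{sectionDips}
We use Knuth's description of Eastman's construction, as
in~\cite[Sections 5 and 6]{PR}. Let $X$ be a code made of odd words. We
regard it as an alphabet, ordered by the radix order of $A^*$. A product
$x_1\cdots x_k$ of words of $X$ has the parity of $k$, so parity may be
measured over $X$ or over $A$ indifferently.

A \emph{dip} over $X$ is a product $x_1\cdots x_k$ with $k\ge2$ and
$x_1\ge\cdots\ge x_{k-1}<x_k$. A \emph{superdip} is an odd dip followed by
any number of even dips. We write $D(X)$ for the set of dips, $E(X)$ for
the set of even dips and $S(X)$ for the set of superdips. We also write
$N(X)$ for the set of products $x_1\cdots x_k$ with $k\ge0$ and
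$x_1\ge\cdots\ge x_k$.

\begin{lemma}\label{lemmaScan}
The set $S(X)$ is a code made of odd words, and
\begin{displaymath}
X^*=D(X)^*N(X)=E(X)^*S(X)^*N(X),
\end{displaymath}
both products being unambiguous.
\end{lemma}
\begin{proof}
A word over $X$ which is not nonincreasing begins with exactly one dip,
which ends at its first ascent. A nonincreasing word begins with none. So
every word over $X$ is, in a unique way, a sequence of dips followed by a
nonincreasing word. Cutting before each odd dip turns a sequence of dips,
again in a unique way, into a sequence of even dips followed by a sequence
of superdips.
\end{proof}

\begin{example}
For $X=A$, scanning $abracadabra$ gives the dips $ab$, $rac$, $ad$, $ab$
and the remainder $ra$. The three factors are $ab\in E(A)^*$,
$racadab\in S(A)^*$ and $ra\in N(A)$.
\end{example}

The lemma allows us to iterate. Put $S_0=A$ and, for $n\ge0$,
\begin{displaymath}
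D_{n+1}=D(S_n),\quad E_{n+1}=E(S_n),\quad S_{n+1}=S(S_n),\quad N_n=N(S_n).
\end{displaymath}
Let $\Sigma=\bigcup_{n\ge0}S_n$. For $m$ odd, \emph{Eastman's code} of
length $m$ is $\Sigma\cap A^m$. Since an odd dip has at least three
factors, the words of $S_n$, and thus those of $D_{n+1}$, have length at
least $3^n$.

Put $M_n=E_1^*\cdots E_n^*$ and $T_n=N_{n-1}\cdots N_0$, with
$M_0=T_0=\{\varepsilon\}$. Starting from $A^*=S_0^*$ and substituting
$S_j^*=E_{j+1}^*S_{j+1}^*N_j$ for $j=0,\ldots,n-1$, we obtain the
unambiguous product
\begin{equation}\label{eqEastman}
A^*=E_1^*\cdots E_n^*\;S_n^*\;N_{n-1}\cdots N_0=M_nS_n^*T_n.
\end{equation}

\section{The Lazard set of Perrin and Reutenauer}\label{sectionMain}
Let $\Index(w)$ be the largest $n\ge1$ such that $w$ has a prefix in
$D_n$, or $0$ if there is no such $n$. From now on, $\prec$ is the order on
$A^+$ in which odd words precede even words, and words of equal parity are
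compared first by index and then by the radix order.

Suppose that $x\prec y$. If $y$ is odd, then $x$ is odd and $xy$ is even.
If $y$ is even, then $xy$ has the parity of $x$, is longer than $x$, and
has index at least that of $x$. In both cases $x\prec xy$. By
Proposition~\ref{propositionLazard}, there is a unique Lazard set $Z$ for
this order.

We first determine the order on $\Sigma$.

\begin{lemma}\label{lemmaIndex}
The words of $S_n$ have index $n$.
\end{lemma}
\begin{proof}
We show by induction on $n$ that
\begin{equation}\label{eqAbsorb}
S_nM_n\subset S_n,\qquad D_{n+1}M_n\subset D_{n+1}.
\end{equation}
The first inclusion is trivial for $n=0$. For any $n$, it implies the
second, because replacing the last factor $x$ of a dip by $xe\ge x$, with
$e\in M_n$, leaves a dip. This dip keeps its parity, so
$S_{n+1}M_n\subset S_{n+1}$. As $S_{n+1}E_{n+1}^*\subset S_{n+1}$ by
definition, the first inclusion follows for $n+1$.

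By~\eqref{eqEastman} and~\eqref{eqAbsorb},
\begin{displaymath}
S_n^2A^*=S_n^2M_nS_n^*T_n\subset S_n^2S_n^*T_n.
\end{displaymath}
The last set contains no word of $S_n$, since $S_n$ is a code
and~\eqref{eqEastman} is unambiguous. For $j>n$, the words of $D_j$ are
products of at least two words of $S_n$. Hence a word of $S_n$ has no
prefix in $D_j$ for $j>n$. If $n\ge1$, it has one in $D_n$ by definition.
\end{proof}

\begin{theorem}[Perrin and Reutenauer]\label{theoremMain}
One has $Z\cap A^m=\Sigma\cap A^m$ for every odd integer $m$.
\end{theorem}
\begin{proof}
Let $X$ be the set of odd words of $Z$ and let $M'$ be the set of
nonincreasing products of even words of $Z$, including the empty product.
In a nonincreasing product of words of $Z$, the even factors come first.
Thus $(M',X)$ is a parity factorization, by
Proposition~\ref{propositionLazard}(i).

Now let $M=\bigcup_{n\ge0}M_n$, a set of even words. Given $w\in A^*$,
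choose $n$ with $3^n>|w|$. For $j\ge n$, the words of $S_j$ and of
$E_{j+1}$ are too long to occur in $w$. By Lemma~\ref{lemmaIndex}, the
order $\prec$ lists $S_0$, then $S_1$, and so on, each in the radix order.
Hence the expressions~\eqref{eqParity} of $w$ for the pair $(M,\Sigma)$ are
just its decompositions in $M_nN_{n-1}\cdots N_0$.
By~\eqref{eqEastman}, where the factor in $S_n^*$ must be empty, there is
exactly one. Thus $(M,\Sigma)$ is also a parity factorization.

Lemma~\ref{lemmaUnique} gives $X=\Sigma$.
\end{proof}

The proof also gives $M'=M$. It applies without change to a Lazard set for
any other order on $A^+$ which puts odd words before even words and agrees
with $\prec$ on $\Sigma$.

\begin{example}
Let $A=\{a,b\}$ with $a<b$. The words $aaa$, $baa$, $bba$, $bbb$ are
nonincreasing products of letters, and $aba$, $abb$ consist of $ab\in M$
followed by a letter. The two remaining words of length $3$, namely $aab$
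and $bab$, form both $Z\cap A^3$ and $\Sigma\cap A^3$.
\end{example}

\section{The definition of the index}\label{sectionIndex}
In~\cite[Section 7]{PR}, the index is defined with the condition
$w\in D_n^+P_n$, where $P_n$ is the set of proper prefixes of words of
$D_n$, in place of our condition $w\in D_nA^*$. Since
$S_n\subset D_n^+P_n\subset D_nA^*$ for $n\ge1$, Lemma~\ref{lemmaIndex}
holds for either definition, and so does the proof of
Theorem~\ref{theoremMain}. In fact the two conditions are equivalent, so
that $\prec$ and $Z$ are exactly the order and the Lazard set
of~\cite{PR}. We include the verification because, for $n\ge2$, the set
$D_n$ is not a prefix code over $A$.

\begin{proposition}
For $n\ge1$, one has $D_n^+P_n=D_nA^*$.
\end{proposition}
\begin{proof}
By~\eqref{eqEastman} and Lemma~\ref{lemmaScan}, $A^*=M_{n-1}D_n^*T_n$.
Hence $D_nA^*\subset D_n^+T_n$ by~\eqref{eqAbsorb}. Let $Q_n\subset P_n$ be
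the set of words which are prefixes of both an odd and an even word of
$D_n$. It is enough to show that $T_n\subset Q_n$.

Let $p<q$ be the two least words of $S_{n-1}$. For $u\in N_{n-1}$, the
words $upq$ and $uppq$ are in $D_n$ and have opposite parities. Thus every
prefix of a word of $N_{n-1}$ is in $Q_n$, which settles the case $n=1$.

For $n\ge2$, consider $ut$ with $u\in N_{n-1}$ and $t\in T_{n-1}$. By
induction, $t$ is a prefix of an odd word $d$ and of an even word $e$ of
$D_{n-1}$. Since $d\in S_{n-1}$, we have $ud\in N_{n-1}\cup D_n$. If
$ud\in N_{n-1}$, we are done. Otherwise $u$ is nonempty. Its last factor
followed by $e$ is in $S_{n-1}$, so $ue\in N_{n-1}\cup D_n$. If
$ue\in N_{n-1}$, we are done again. In the remaining case, $ud$ and $ue$
are words of $D_n$ of opposite parities, and $ut$ is a prefix of both.
\end{proof}

\end{document}
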